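\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\def\g{\gamma}
\def\G{\Gamma}
\def\O{\Omega}
\def\e{\varepsilon}

\begin{document}

\title[Supercritical damping in a structural acoustics model]{Sharp energy decay for a structural acoustics model with supercritical damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

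\begin{abstract}
We study potential well solutions of a semilinear wave equation in a bounded domain of $\R^3$, coupled with a clamped plate on a flat part of the boundary. When the interior damping grows with a power $m>5$, Feng, Guo and Rammaha obtained exponential and algebraic decay of the energy by assuming an a priori bound on the solution. We show that some extra hypothesis is necessary, since finite energy solutions can decay arbitrarily slowly. We then prove that the same rates hold whenever the initial gradient and velocity of the wave belong to $L^{\sigma_*}$, where $\sigma_*=3(m-1)/(m+1)$. For exponential decay, this exponent cannot be lowered. For data in $L^\sigma$ with $2<\sigma<\sigma_*$, we find the exact algebraic rate imposed by the growth of the damping. The results hold in the whole stable part of the well and allow the quintic source. The main tool is a Morrey bound on the local energy that is uniform in time.
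\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Model}
Let $\O\subset\R^3$ be a bounded domain with smooth boundary $\partial\O=\overline{\G_0\cup\G}$. The rigid wall $\G_0$ and the elastic wall $\G$ are disjoint, nonempty, open and connected, and $\G$ is flat with smooth boundary. The velocity potential $u$ in the chamber and the displacement $w$ of the elastic wall satisfy
\begin{align}\label{PDE}
\begin{cases}
u_{tt}-\Delta u+g_1(u_t)=f(u)&\text{in }\O\times(0,\infty),\\
w_{tt}+\Delta^2w+g_2(w_t)+u_t|_\G=h(w)&\text{in }\G\times(0,\infty),\\
u=0&\text{on }\G_0\times(0,\infty),\\
\partial_\nu u=w_t&\text{on }\G\times(0,\infty),\\
w=\partial_{\nu_\G}w=0&\text{on }\partial\G\times(0,\infty),\\
(u,u_t,w,w_t)(0)=(u_0,u_1,w_0,w_1).
\end{cases}
\end{align}
The sources $f$ and $h$ have orders $p$ and $q$, and $g_1(s)$ is comparable to $|s|^{m-1}s$ for large $|s|$.

Feng, Guo and Rammaha \cite{FGR} proved that solutions starting in the stable part of the potential well are global. For $p<5$, $u_0\in L^{m+1}(\O)$, and data in a certain closed subset of the well, they obtained decay rates determined by the behavior of $g_1$ and $g_2$ at the origin. The damping is called \emph{supercritical} if $m>5$, because then $H^1(\O)\not\subset L^{m+1}(\O)$. In that range their theorem also assumes
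\begin{align}\label{apriori}
u\in L^\infty\big(\R^+;L^{\frac32(m-1)}(\O)\big),
\end{align}
which is a condition on the unknown solution. Our aim is to determine the decay from the initial data alone.

A scaling argument suggests what to expect. A bump of height $A$ and radius $\rho$ has energy $A^2\rho$. If friction dominates inertia, then $|u_t|^m\approx A/\rho^2$, and the bump survives for a time $(A^{m-1}\rho^2)^{1/m}$. On bounded sets of $W^{1,\sigma}(\O)$, this time stays bounded as $\rho\to0$ exactly when $\sigma\geq3(m-1)/(m+1)$. We prove that this scaling gives both the threshold and the rates below it.

The difficulty is to show that the flow does not create slow bumps. This is done in Proposition \ref{morrey}, which uses superharmonic weights and tests the equation with the difference between the velocity and its time average. A second difficulty is that the energy flux $u_t|_\G\,w_t$ through the elastic wall has no evident meaning for weak solutions. We remove it by a nonlinear lifting of the boundary data.

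\subsection{Literature Overview}
For structural acoustic models and their stabilization, see Beale \cite{Beale} and Lasiecka \cite{Las}. The potential well method goes back to Sattinger and to Payne and Sattinger \cite{PS}. Becklin and Rammaha \cite{BR} established the well-posedness of \eqref{PDE}. Recently, Feng, Guo and Rammaha \cite{FGRlog} treated logarithmic sources and proved decay in the whole stable set, under the restriction $m\leq5$.

For supercritical damping, the closest work is that of Haraux and Tebou \cite{HT} on the Dirichlet problem for $u_{tt}-\Delta u+|u_t|^{m-1}u_t=0$. In three dimensions they obtain the rate $t^{-2/(m-1)}$ for strong solutions, with data in $H^2\times(H^1\cap L^{2m})$. For weak solutions with $u_0\in L^{m+1}$, they obtain the rate $(\log t)^{-2/(m-1)}$. Logarithmic rates for equations with sources were proved by Li and Guo \cite{LG} and by Liao and Zhang \cite{LZ}. We are not aware of an earlier algebraic or exponential rate for such weak solutions without an assumption like \eqref{apriori}.

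\section{Preliminaries and main results}

\subsection{Notation}
We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $L^s(\O)$ and $L^s(\G)$, and $\g$ for the trace on $\G$. Put
\[
V=\{u\in H^1(\O):u|_{\G_0}=0\},\qquad X=V\times H_0^2(\G),\qquad \mu=\frac{m+1}{m},
\]
with $\|u\|_V=\|\nabla u\|_2$ and $\|(u,w)\|_X^2=\|\nabla u\|_2^2+|\Delta w|_2^2$. We choose coordinates $x=(x',x_3)$ and $\ell_0\in(0,1]$ so that $\G\subset\{x_3=0\}$ and $\G\times(0,\ell_0)\subset\O$. The letters $C$ and $c$ stand for positive constants.

\subsection{Weak Solutions}
The following hypotheses are in force throughout.

\begin{assumption}\label{ass}\hfill
\begin{description}
\item[Damping terms] $g_1,g_2$ are continuous and nondecreasing, and vanish at $0$. There are $m,r,k\geq1$ and $\alpha,\beta>0$ such that
\begin{gather*}
\alpha|s|^m\leq|g_1(s)|\leq\beta|s|^m,\qquad \alpha|s|^r\leq|g_2(s)|\leq\beta|s|^r\qquad(|s|\geq1),\\
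c|s|^k\leq|g_i(s)|\leq C|s|^{1/k}\qquad(|s|\leq1,\ i=1,2).
\end{gather*}
\item[Source terms] $f=F'$ and $h=H'$, where $F,H\geq0$ are positively homogeneous of degrees $p+1$ and $q+1$.
\item[Parameters] $1<p\leq5$, $q>1$ and $p\mu<6$.
\end{description}
\end{assumption}

The condition at the origin covers the linear, superlinear and sublinear cases of \cite{FGR}. The linear case is $k=1$. Notice that $p=5$ forces $m>5$.

A \emph{weak solution} has $(u,w)\in C([0,T];X)$ and $(u_t,w_t)\in C([0,T];L^2(\O)\times L^2(\G))$, with $u_t\in L^{m+1}(\O\times(0,T))$ and $w_t\in L^{r+1}(\G\times(0,T))$. It takes the initial data and satisfies, in integrated form,
\begin{align}
\frac d{dt}(u_t,\phi)_\O-(u_t,\phi_t)_\O+(\nabla u,\nabla\phi)_\O-(w_t,\g\phi)_\G&=\int_\O(f(u)-g_1(u_t))\phi,\label{wk1}\\
\frac d{dt}(w_t+\g u,\psi)_\G-(w_t+\g u,\psi_t)_\G+(\Delta w,\Delta\psi)_\G&=\int_\G(h(w)-g_2(w_t))\psi.\label{wk2}
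\end{align}
Here $\phi\in C([0,T];V)\cap L^{m+1}(\O\times(0,T))$ and $\psi\in C([0,T];H_0^2(\G))$ are arbitrary functions with time derivatives in $L^1(0,T;L^2)$.

\subsection{Potential Well}
Define
\begin{align*}
\mathcal J(u,w)&=\frac12\|(u,w)\|_X^2-\int_\O F(u)-\int_\G H(w),\\
\mathcal I(u,w)&=\|(u,w)\|_X^2-(p+1)\int_\O F(u)-(q+1)\int_\G H(w).
\end{align*}
The depth $d>0$ of the well is the infimum of $\mathcal J$ on $\{\mathcal I=0\}\setminus\{0\}$. The stable set is $\mathcal W_1=\{\mathcal J<d,\ \mathcal I>0\}\cup\{0\}$. The total energy and the dissipation rate are
\[
\E(t)=\frac12\big(\|u_t\|_2^2+|w_t|_2^2\big)+\mathcal J(u,w),\qquad
\D(t)=\int_\O g_1(u_t)u_t+\int_\G g_2(w_t)w_t.
\]

\begin{thm}[{\bf Global existence \cite{BR,FGR}}]\label{global}
Let $(u_0,w_0)\in\mathcal W_1$ and $\E(0)<d$. Then \eqref{PDE} has a global weak solution such that $(u(t),w(t))\in\mathcal W_1$, $\E(t)+\int_0^t\D=\E(0)$, and
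\[
2\E(t)\leq\|u_t\|_2^2+|w_t|_2^2+\|(u,w)\|_X^2\leq C\E(t)\qquad\text{for all }t\geq0.
\]
\end{thm}

We call any such solution a \emph{potential well solution}; uniqueness will not be used. Unless stated otherwise, constants depend only on the domain, the nonlinearities, and a number $d_0$ with $\E(0)\leq d_0<d$.

\subsection{Main Results}
The rates obtained in \cite{FGR} are
\begin{align}\label{rate}
\E(t)\leq C\E(0)e^{-ct}\quad\text{if }k=1,\qquad\quad
\E(t)\leq C(1+t)^{-\frac2{k-1}}\quad\text{if }k>1.
\end{align}
Our first result requires no extra integrability of $\nabla u_0$ or $u_1$.

\begin{thm}[{\bf Finite energy data}]\label{thmA}
Every potential well solution satisfies $\E(t)\to0$ as $t\to\infty$. Moreover, \eqref{rate} holds in each of the following cases:
\begin{enumerate}[(a)]
\item $m\leq5$;
\item $m>5$ and \eqref{apriori} holds;
\item $m>5$, $g_1(s)=\alpha|s|^{m-1}s$, and $u_0\in L^{m+1}(\O)$.
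\end{enumerate}
In cases (b) and (c) the constants may depend on the solution.
\end{thm}

For $m>5$ and $2\leq\sigma<\sigma_*$, we write
\[
\sigma_*=\frac{3(m-1)}{m+1}\in(2,3),\qquad
\theta(\sigma)=\frac{3m(\sigma-2)}{(m+1)(\sigma_*-\sigma)}.
\]
The next two theorems are the main results of the paper.

\begin{thm}[{\bf Decay rates for supercritical damping}]\label{thmB}
Let $m>5$, and let $(u,w)$ be a potential well solution with $\nabla u_0,u_1\in L^\sigma(\O)$.
\begin{enumerate}[(i)]
\item If $\sigma\geq\sigma_*$, then \eqref{rate} holds.
\item If $2<\sigma<\sigma_*$, then
\[
\E(t)\leq C(1+t)^{-\min\{\theta(\sigma),\frac2{k-1}\}},
\]
where $\frac2{k-1}=\infty$ if $k=1$.
\end{enumerate}
For $p<5$, the constants depend on the data only through $d_0$ and $\|\nabla u_0\|_\sigma+\|u_1\|_\sigma$. For $p=5$, they may depend on the solution.
\end{thm}

\begin{thm}[{\bf Optimality}]\label{thmC}
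Let $m>5$ and $2\leq\sigma<\sigma_*$, and let $\omega(t)>0$ tend to zero as $t\to\infty$. There is $u_0\in W_0^{1,\sigma}(\O)$, of arbitrarily small norm, such that every potential well solution with data $(u_0,0,0,0)$ satisfies
\[
\limsup_{t\to\infty}\frac{t^{\theta(\sigma)}\E(t)}{\omega(t)}=\infty.
\]
\end{thm}

\begin{rmk}
Since $\theta(2)=0$, there is no decay rate valid for all finite energy data when $m>5$. For $\sigma$ near $\sigma_*$ we have $W^{1,\sigma}(\O)\subset L^{m+1}(\O)$, so the exponential decay in \cite{FGR} becomes false if \eqref{apriori} is simply deleted. Together, Theorems \ref{thmB} and \ref{thmC} show that \eqref{rate} holds for all well data with $\nabla u_0,u_1\in L^\sigma$ if and only if $\sigma\geq\sigma_*$ or $\theta(\sigma)\geq\frac2{k-1}$.
\end{rmk}

\begin{rmk}
The proofs also apply to the wave equation alone with Dirichlet conditions, with or without a source; Section \ref{sec-wall} is then unnecessary. In particular, Theorem \ref{thmA}(c) replaces $\log t$ by $t$ in the three-dimensional result of \cite{HT} on weak solutions, under the same hypotheses.

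We make no claim about the optimality of the classical exponent $\frac2{k-1}$, which comes from small velocities. Nor do we decide whether $u_0\in L^{\frac32(m-1)}(\O)$ alone implies \eqref{rate}.
\end{rmk}

\section{A stabilization estimate}

In this section we derive a difference inequality of Nakao's type \cite{Nakao} and prove Theorem \ref{thmA}. We use the multipliers of \cite{FGR}, except that $u$ is shifted by a fixed function.

\subsection{The estimate}
We first note that $\mathcal I$ is coercive along every potential well solution.

\begin{lem}\label{coercive}
We have $\mathcal I(u,w)\geq\delta_0\|(u,w)\|_X^2$ for all $t\geq0$, where
\[
\delta_0=1-(d_0/d)^{(\min\{p,q\}-1)/2}.
\]
\end{lem}

\begin{proof}
Put $P=(p+1)\int_\O F(u)$ and $Q=(q+1)\int_\G H(w)$. We may assume $P+Q>0$. Since $\mathcal I(u,w)>0$, there is $\lambda>1$ with $\lambda^{p-1}P+\lambda^{q-1}Q=\|(u,w)\|_X^2$. Then $\mathcal I(\lambda u,\lambda w)=0$, so
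\[
d\leq\mathcal J(\lambda u,\lambda w)\leq\lambda^2\mathcal J(u,w)\leq\lambda^2d_0.
\]
It remains to note that $P+Q\leq\lambda^{1-\min\{p,q\}}\|(u,w)\|_X^2$.
\end{proof}

\begin{lem}\label{stab}
There is $T_0>0$ such that, with $D(t)=\E(t)-\E(t+T_0)$,
\begin{align}\label{stab1}
\E(t)\leq C\Big(D(t)^{\frac2{k+1}}+D(t)^{\frac1\mu}\|\psi\|_{m+1}+\|u(t)-\psi\|_V^2\Big)
\end{align}
for all $t\geq0$ and all $\psi\in V\cap L^{m+1}(\O)$.
\end{lem}

\begin{proof}
Put $\chi=u(t)-\psi$. The function $\phi(s)=u(s)-\chi=\psi+\int_t^su_t$ is admissible in \eqref{wk1}. Using $w$ in \eqref{wk2} and adding, we get
\begin{align*}
\mathcal I(u,w)={}&-\frac d{ds}\big[(u_t,\phi)_\O+(w_t+\g u,w)_\G\big]+\|u_t\|_2^2+|w_t|_2^2+(w_t,\g\phi+\g u)_\G\\
&-\int_\O g_1(u_t)\phi-\int_\G g_2(w_t)w+(\nabla u,\nabla\chi)_\O-\int_\O f(u)\chi.
\end{align*}
Let $\Phi(s)=s+s^{2/(k+1)}$. For $|s|\leq1$ we have $s^2+g_i(s)^2\leq C(g_i(s)s)^{2/(k+1)}$. Hence
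\[
\|u_t\|_2^2+\|u_t\|_{m+1}^{m+1}+|w_t|_2^2+\int_{|u_t|<1}g_1(u_t)^2+\int_{|w_t|<1}g_2(w_t)^2\leq C\Phi(\D).
\]
For large velocities, H\"older's inequality gives
\[
\int_{|u_t|\geq1}|g_1(u_t)\phi|\leq\beta^{\frac1{m+1}}\D^{\frac1\mu}\|\phi\|_{m+1},\qquad
\int_{|w_t|\geq1}|g_2(w_t)w|\leq C\D^{\frac r{r+1}}\E^{\frac1{r+1}}.
\]
Also $\|f(u)\|_{6/5}\leq C\E^{1/2}$, because $p\leq5$. We integrate over $[t,t+T]$ and use Lemma \ref{coercive} and Young's inequality. For all $T,\e>0$, this yields
\begin{align}\label{stab2}
(2\delta_0-\e)\int_t^{t+T}\E\leq{}&C\E(t)+C_\e\int_t^{t+T}\Phi(\D)+C_\e(1+T)\|\chi\|_V^2\notag\\
&+\beta^{\frac1{m+1}}\int_t^{t+T}\D^{\frac1\mu}\|\phi\|_{m+1},
\end{align}
with constants independent of $T$.

Take $\e=\delta_0$ and $T=T_0$. The left side is at least $\delta_0T_0(\E(t)-D(t))$, so $C\E(t)$ is absorbed if $T_0$ is large. Finally, $\int_t^{t+T_0}\Phi(\D)\leq C\Phi(D)$ and $\|\phi\|_{m+1}\leq\|\psi\|_{m+1}+C\Phi(D)^{1/(m+1)}$. Since $D\leq d_0$, we have $D\leq\Phi(D)\leq CD^{2/(k+1)}$, and \eqref{stab1} follows.
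\end{proof}

\begin{lem}\label{iterate}
(i) Let $\vartheta>0$. Suppose that for each $\delta>0$ and all sufficiently large $t$,
\[
\E(s)\leq\delta tD(s)+C_\delta t^{-\vartheta}\qquad(t\leq s\leq2t).
\]
Then $\E(t)\leq C(1+t)^{-\vartheta}$.

(ii) If $\E\leq CD^{2/(k+1)}$ on $[0,\infty)$, then \eqref{rate} holds.
\end{lem}

\begin{proof}
(i) Since $\int_t^\infty D\leq T_0\E(t)$, averaging in $s$ gives $\E(2t)\leq\delta T_0\E(t)+C_\delta t^{-\vartheta}$. Choose $\delta T_0=2^{-\vartheta-1}$ and iterate.

(ii) If $k=1$, then $\E(t+T_0)\leq(1-c)\E(t)$. If $k>1$, apply (i) and Young's inequality in the form
\begin{align}\label{young}
CD^{\frac2{k+1}}\leq\delta tD+C_\delta t^{-\frac2{k-1}}.
\end{align}
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
In cases (a) and (b) we have $\|u\|_{m+1}^{m+1}\leq C\|u\|_6^2\leq C\E$. Thus \eqref{stab1} with $\psi=u(t)$ gives $\E\leq CD^{2/(k+1)}$, and Lemma \ref{iterate} applies.

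Next we show that $\E(t)\to0$ when $m>5$. Take $\psi_0\in V\cap L^\infty(\O)$, and put $\psi(t)=u(t)-u_0+\psi_0$ and $N(t)=\|\psi(t)\|_{m+1}$. Since $\|\psi\|_2$ is bounded, interpolation gives $\|\psi\|_m^m\leq CN^{m-2/(m-1)}$. Splitting $\int_\O|\psi|^m|u_t|$ at $|u_t|=1$, we find
\[
N'\leq C\D^{\frac1{m+1}}+CN^{-\frac2{m-1}}.
\]
We use this on the part of $[0,t]$ where $N\geq t^{(m-1)/(m+1)}$. As $\D$ is integrable, we obtain $N(t)\leq Ct^{1/\mu}$ for $t\geq1$. Since $D$ is integrable, there are $t_n\to\infty$ with $t_nD(t_n)\to0$. Now \eqref{stab1} shows that $\lim\E\leq C\|u_0-\psi_0\|_V^2$, with $C$ independent of $\psi_0$. The right side can be made arbitrarily small.

In case (c) we have $k\geq m$, and $\beta$ can be replaced by $\alpha$ in \eqref{stab2}. Also $u(t)\in L^{m+1}(\O)$ for all $t$. Since $\E\to0$, we may shift the time origin so that $\delta_0\geq\frac9{10}$. Use \eqref{stab2} with $t=0$, $\chi=0$ and $\e=\frac1{10}$, and put $Y=\int_0^T(1+s)\D\,ds$. Hardy's inequality gives
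\[
\alpha\int_0^Ts^{-m}\|u-u_0\|_{m+1}^{m+1}\,ds\leq\Big(\frac{m+1}{m-1}\Big)^{m+1}\alpha\int_0^Ts\|u_t\|_{m+1}^{m+1}\,ds\leq\Big(\frac32\Big)^{m+1}Y.
\]
By H\"older's inequality, the last term of \eqref{stab2} is therefore at most $\frac32Y+CY^{1/\mu}$. Applying \eqref{young} to $\D(s)$, with $1+s$ in place of $t$, we conclude that
\[
\frac{17}{10}\int_0^T\E\leq\frac{16}{10}Y+C(1+T)^{1-\frac2{k-1}}.
\]
Since $\int_0^T\E=Y+(1+T)\E(T)-\E(0)$, this implies \eqref{rate}.\qed

\section{Local energy estimates for the wave equation}

From now on $m>5$, and
\[
a=\frac{m-5}{m-1}=3-\frac6{\sigma_*},\qquad b=\frac{1+a}2,\qquad\tau(M)=M^{\frac{m-1}{2m}}.
\]
Thus $0<a<b<1$. In this section we show that a bound of order $\rho^a$ for the energy in balls of radius $\rho$ persists for all time.

\subsection{Superharmonic weights}
For $x_0\in\overline\O$ and $0<\rho\leq1$, let $x_0^*$ be the reflection of $x_0$ in $\{x_3=0\}$, and set
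\begin{gather*}
\eta(x)=\rho^{b-a}\Big((\rho^2+|x-x_0|^2)^{-b/2}+(\rho^2+|x-x_0^*|^2)^{-b/2}\Big),\\
\varrho(x)=\rho+\min\{|x-x_0|,|x-x_0^*|\}.
\end{gather*}
We have $\Delta(1+|x|^2)^{-b/2}=-b(3+(1-b)|x|^2)(1+|x|^2)^{-b/2-2}$. It follows that, uniformly in $x_0$ and $\rho$,
\begin{align}\label{eta}
|\nabla\eta|\leq\frac{C\eta}\varrho,\qquad-\Delta\eta\geq\frac{c\eta}{\varrho^2},\qquad\partial_\nu\eta|_\G=0,\qquad\int_\O\eta(1+\varrho^{a-3})\leq C.
\end{align}
Define $[e]=\sup_\eta\int_\O\eta|e|$. Summing over dyadic annuli and using $b>a$, we see that $[e]$ is equivalent to the Morrey norm $\sup\rho^{-a}\int_{\O\cap B_\rho}|e|$, taken over all balls. In particular,
\begin{align}\label{Lmorrey}
[e]\leq C\|e\|_{\sigma_*/2}.
\end{align}
For a fixed weight $\eta$, put
\[
\sS(y,v)=\int_\O\eta\nabla y\cdot\nabla v,\qquad\sA(y,v)=\int_\O v\nabla y\cdot\nabla\eta,\qquad\sB=\sS+\sA,
\]
and $\|v\|_{1,\eta}^2=\sS(v,v)$, $\|v\|_{0,\eta}^2=\int_\O\eta\varrho^{-2}v^2$. By \eqref{eta} and H\"older's inequality,
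\begin{align}\label{forms}
|\sA(y,v)|\leq C\|y\|_{1,\eta}\|v\|_{0,\eta},\qquad
\int_\O\eta v^2\leq C\|v\|_{0,\eta}^2\leq C\Big(\int_\O\eta|v|^{m+1}\Big)^{\frac2{m+1}}.
\end{align}
For $v\in V$, integration by parts gives $\sA(v,v)=-\frac12\int_\O v^2\Delta\eta\geq c\|v\|_{0,\eta}^2$. Therefore
\begin{align}\label{hardy}
c\|v\|_{0,\eta}^2\leq\|v\|_{1,\eta}^2\leq\sB(v,v)\qquad(v\in V).
\end{align}

The following version of an inequality of Adams \cite{Adams} replaces the missing Sobolev embedding. The proof is Hedberg's argument \cite{Hed}.

\begin{lem}\label{adams}
Let $v\in V$ and $[|\nabla v|^2]\leq M$. Then, for every weight $\eta$ and also for $\eta=1$,
\[
\int_\O\eta|v|^{m+1}\leq CM^{\frac{m-1}2}\int_\O\eta|\nabla v|^2.
\]
\end{lem}

\begin{proof}
Let $\mathcal M$ be the centered maximal operator, and extend $|\nabla v|$ by zero. Since $\O$ is smooth and $v|_{\G_0}=0$, we have $|v(x)|\leq C\int_\O|x-y|^{-2}|\nabla v(y)|\,dy$. Splitting at $|x-y|=s$ gives
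\[
|v|\leq C\big(s\,\mathcal M|\nabla v|+M^{1/2}s^{-2/(m-1)}\big).
\]
Optimizing in $s$, we get $|v|^{m+1}\leq CM^{(m-1)/2}(\mathcal M|\nabla v|)^2$. Now use the Fefferman--Stein inequality $\int\eta(\mathcal M\phi)^2\leq C\int\phi^2\mathcal M\eta$ from \cite{FS}. Here $\mathcal M\eta\leq\eta$, because $\eta$ is superharmonic in $\R^3$.
\end{proof}

\subsection{The localized energy identity}
Let $\tau\geq1$ and $\xi\in L^\mu(\O\times(0,T))$. We say that $y$ solves
\begin{align}\label{lin}
\tau^{-2}y_{tt}-\Delta y+\xi=0
\end{align}
\emph{in $V$} if $y\in L^2(0,T;V)$, $y_t\in L^{m+1}(\O\times(0,T))$, and
\[
\tau^{-2}\frac d{dt}(y_t,\phi)_\O+(\nabla y,\nabla\phi)_\O+\int_\O\xi\phi=0\qquad\text{for all }\phi\in V\cap L^{m+1}(\O).
\]
We recall the standard facts that follow by regularization in time \cite{LS,Strauss}. Such a solution has $(y,y_t)\in C([0,T];V\times L^2(\O))$, and it admits time-dependent test functions as in \eqref{wk1}. For every smooth $\eta$,
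\begin{align}\label{locid}
E_\eta'+\int_\O\eta\xi y_t+\sA(y,y_t)=0,\qquad E_\eta=\frac12\int_\O\eta\big(\tau^{-2}y_t^2+|\nabla y|^2\big).
\end{align}
The same holds with $H_0^1(\O)$ in place of $V$. If $c|y_t|^{m+1}\leq\xi y_t+Ce$ for some function $e\geq0$, then \eqref{forms} gives, for all our weights,
\begin{align}\label{locineq}
E_\eta'+\frac c2\int_\O\eta|y_t|^{m+1}\leq E_\eta+C+C\int_\O\eta e.
\end{align}

Now let $\zeta\in L^{m+1}(\O\times(0,T))$ and $G\in L^\mu(\O\times(0,T))$. The map $v\mapsto g_1(v+\zeta)$ is continuous, bounded, monotone and coercive from $L^{m+1}$ to $L^\mu$. By the monotonicity method of Lions and Strauss \cite{LS}, the equation
\begin{align}\label{forced}
y_{tt}-\Delta y+g_1(y_t+\zeta)=G
\end{align}
has a solution in $V$ for any initial data in $V\times L^2(\O)$.

\subsection{A uniform Morrey bound}

\begin{prop}\label{morrey}
There is a constant $C_*$, independent of $T$ and $M_0\geq1$, with the following property. Let $y$ solve \eqref{forced} in $V$ on $[0,T]$, and suppose that
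\[
\big[y_t(0)^2+|\nabla y(0)|^2\big]\leq M_0,\qquad
\Big[\int_J\big(|\zeta|^{m+1}+|G|^\mu\big)dt\Big]\leq M_0^{\mu/2}
\]
for all intervals $J\subset[0,T]$ of length at most one. Then
\[
\big[y_t(t)^2+|\nabla y(t)|^2\big]\leq C_*M_0\qquad(0\leq t\leq T).
\]
\end{prop}

\begin{proof}
\emph{Step 1: Normalization.}
Put
\[
\xi=g_1(y_t+\zeta)-G,\qquad e=1+|\zeta|^{m+1}+|G|^\mu,\qquad\mathcal G(s)=\int_0^sg_1.
\]
The growth conditions give
\begin{align}\label{growth}
c\big(|y_t|^{m+1}+|\xi|^\mu\big)\leq\xi y_t+Ce.
\end{align}
The function $\mathcal G$ is convex and nonnegative, and $|\mathcal G(s+\zeta)-\mathcal G(s)|\leq C(1+|s|+|\zeta|)^m|\zeta|$. Hence, for all $s\in\R$ and $\e>0$,
\begin{align}\label{convex}
\xi(y_t-s)\geq\mathcal G(y_t)-\mathcal G(s)-\e\big(|y_t|^{m+1}+|s|^{m+1}\big)-C_\e e.
\end{align}
By \eqref{locineq} and Gronwall's inequality, $M=\sup_{[0,T]}[y_t^2+|\nabla y|^2]$ is finite. We show that $M/M_0$ cannot be large.

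Assume $M\geq M_0$. Fix a weight $\eta$ and a time $t_1\in(0,T]$. Put $\tau=\tau(M)$ and $T_1=t_1/\tau$, and write the original time as $t_1+\tau t$ with $-T_1\leq t\leq0$. Replace
\[
y,\quad\xi,\quad e,\quad\mathcal G(s)\qquad\text{by}\qquad M^{-\frac12}y,\quad M^{-\frac12}\xi,\quad M^{-\frac\mu2}e,\quad M^{-\frac\mu2}\mathcal G\big(M^{\frac1{2m}}s\big).
\]
The new functions satisfy \eqref{lin}, and they satisfy \eqref{growth} and \eqref{convex} with unchanged constants. Moreover $[\tau^{-2}y_t^2+|\nabla y|^2]\leq1$.

We shall use two parameters $\lambda,\delta\in(0,\frac12]$, on which the constants $C$ do not depend. The symbol $o(1)$ denotes a quantity that tends to zero as $M/M_0\to\infty$ for fixed $\lambda$ and $\delta$, uniformly in everything else. For example, $\tau^{-1}=o(1)$ and $E_\eta(-T_1)=o(1)$. By the hypothesis, \eqref{locineq} and \eqref{forms},
\begin{align}\label{unit}
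\int_J\int_\O\eta e=o(1),\qquad
\int_J\Big(\int_\O\eta|y_t|^{m+1}+\|y_t\|_{0,\eta}^2\Big)\leq C\qquad(|J|\leq1).
\end{align}
It suffices to prove that
\begin{align}\label{goal}
E_\eta(0)\leq C\lambda^{1/4}+o(1),
\end{align}
where the last term depends only on $\lambda$ and $M/M_0$. Indeed, fix $\lambda$ small. If $M/M_0$ were large enough, then $2E_\eta(0)\leq\frac12$ for all $\eta$ and $t_1$, contrary to the definition of $M$.

\smallskip
\emph{Step 2: The averaged velocity.}
Outside $[-T_1,0]$, extend $y$ by its endpoint values and $\xi$ by zero. Define
\[
P_\delta\phi(t)=\frac1\delta\int_0^\infty e^{-s/\delta}\phi(t+s)\,ds,\qquad
\av{\phi}_\lambda=\int_{-\infty}^0e^{2\lambda t}\phi(t)\,dt.
\]
Let $\bar y=P_\delta y$ and $v=v_\delta=P_\delta y_t=\bar y_t$. Then
\begin{align}\label{rel}
\bar y=y+\delta v,\qquad\delta v_t=v-y_t,\qquad v=0\ \text{ for }t\geq0.
\end{align}
Also $\|y\|_{1,\eta},\|\bar y\|_{1,\eta}\leq1$, and so $\|v\|_{1,\eta}\leq2/\delta$.

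Jensen's inequality and Fubini's theorem give $\av{\mathcal G(v)}_\lambda\leq\av{\mathcal G(y_t)}_\lambda$ at almost every point of $\O$. The same holds for $|\cdot|^{m+1}$ in place of $\mathcal G$. Taking $s=v$ in \eqref{convex} and using \eqref{unit}, we obtain, since $\e$ is arbitrary,
\begin{align}\label{positive}
\av{\int_\O\eta\xi(y_t-v)}_\lambda\geq-o(1).
\end{align}

We now compute the left side. For $\phi=v$ or $\phi=y$, the function $e^{2\lambda t}\eta\phi$ is an admissible test function; for $\phi=y$ this follows from Lemma \ref{adams}. It gives
\begin{align}\label{test}
\av{\int_\O\eta\xi\phi}_\lambda=-\av{\sB(y,\phi)}_\lambda+o(1).
\end{align}
Here the inertial terms, including those at the endpoints, are $o(1)$ because $\tau^{-2}\int_\O\eta|y_t\psi|\leq C\tau^{-1}\|\psi\|_{0,\eta}$ for every $\psi$. The contribution of $t<-T_1$ is $o(1)$ because $\|y(-T_1)\|_{1,\eta}=o(1)$. In the same way, \eqref{locid} gives
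\begin{align}\label{en}
\av{\int_\O\eta\xi y_t}_\lambda+K=-\frac12\|y(0)\|_{1,\eta}^2+\av{\lambda\|y\|_{1,\eta}^2-\sA(y,y_t)}_\lambda+o(1),
\end{align}
where $K=\frac12\tau^{-2}\int_\O\eta\,y_t(0^-)^2$. By \eqref{rel} and integration by parts in time,
\begin{gather}
\frac12\|y(0)\|_{1,\eta}^2=\av{\lambda\|\bar y\|_{1,\eta}^2+\sS(\bar y,v)}_\lambda,\label{endpoint}\\
\av{\sA(y,v-y_t)}_\lambda=-\delta\av{\sA(v,v)+2\lambda\sA(\bar y,v)+\sA(v,v-y_t)}_\lambda.\notag
\end{gather}
Subtract \eqref{test}, with $\phi=v$, from \eqref{en}, and insert these two identities. The result is
\begin{align}\label{key}
\av{\int_\O\eta\xi(y_t-v)}_\lambda+K=-\delta Q_\lambda+o(1),
\end{align}
where
\[
Q_\lambda=\av{\sB(v,v)+\lambda\sS(y+\bar y,v)+2\lambda\sA(\bar y,v)+\sA(v,v-y_t)}_\lambda.
\]
By \eqref{positive}, $Q_\lambda\leq o(1)$. Put
\[
X_\delta=\av{\|v_\delta\|_{1,\eta}^2}_\lambda,\qquad R_\delta=\av{\sA(v_\delta,v_\delta-y_t)}_\lambda.
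\]
The two terms of $Q_\lambda$ with a factor $\lambda$ are bounded by $C\lambda^{1/2}X_\delta^{1/2}$. Thus \eqref{hardy} yields
\begin{align}\label{Xdelta}
X_\delta\leq C\lambda+2|R_\delta|+o(1).
\end{align}

\smallskip
\emph{Step 3: The choice of $\delta$.}
Let $\widehat\phi(\omega)$ denote the Fourier transform of $e^{\lambda t}\phi(t)$, and put $\Lambda=\lambda-i\omega$. Then $\widehat{v_\delta}=(1+\delta\Lambda)^{-1}\widehat{y_t}$, and $|1+\delta\Lambda|\geq\max\{1,\delta|\Lambda|\}$. By Plancherel's theorem and \eqref{unit},
\begin{align}\label{fourier}
|R_\delta|\leq C\int_\R\min\{1,\delta|\Lambda|\}\,\|\widehat{v_\delta}\|_{1,\eta}\|\widehat{y_t}\|_{0,\eta}\,d\omega,\qquad
\int_\R\|\widehat{y_t}\|_{0,\eta}^2\,d\omega\leq\frac C\lambda.
\end{align}
Together with \eqref{Xdelta}, this first shows that $X_\delta\leq C/\lambda+o(1)$ for every $\delta$.

Put $\e=\lambda^2$, and split the first integral in \eqref{fourier} into three parts.
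\begin{itemize}
\item The set $\delta|\Lambda|\leq\e$ contributes at most $C\e/\lambda+o(1)$.
\item On the set $\delta|\Lambda|\geq1/\e$ we have $\|\widehat{v_\delta}\|_{1,\eta}\leq2\e\|\widehat{v_{\e\delta}}\|_{1,\eta}$. By the bound on $X_{\e\delta}$, this set also contributes at most $C\e/\lambda+o(1)$.
\item The sets $\e<\delta|\Lambda|<1/\e$ are disjoint for $\delta=\e^{2j}$, $1\leq j\leq\e^{-2}$. On one of them, the integral of $\|\widehat{y_t}\|_{0,\eta}^2$ is at most $C\e^2/\lambda$. For that $\delta$, the contribution is again at most $C\e/\lambda+o(1)$.
\end{itemize}
Consequently, for some $\delta$ in a finite set depending only on $\lambda$,
\begin{align}\label{small}
X_\delta\leq C\lambda+o(1).
\end{align}

\smallskip
\emph{Step 4: Proof of \eqref{goal}.}
Keep this $\delta$. The identities of Step 2 also hold with $\frac12$ in place of $\lambda$, and $\langle\|v\|_{1,\eta}^2\rangle_{1/2}\leq X_\delta$. By \eqref{small} and \eqref{unit}, both $|Q_{1/2}|$ and $|\av{\sB(y,v)}_{1/2}|$ are at most $C\lambda^{1/2}+o(1)$. Hence \eqref{key}, \eqref{test} and \eqref{growth} give
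\[
\av{\int_\O\eta|\xi|^\mu}_{1/2}+K\leq C\lambda^{1/2}+o(1).
\]
Lemma \ref{adams} shows that $\int_\O\eta|y|^{m+1}\leq C$. So \eqref{test} with $\phi=y$, \eqref{hardy} and H\"older's inequality imply $\langle\|y\|_{1,\eta}^2\rangle_{1/2}\leq C\lambda^{1/4}+o(1)$. By \eqref{endpoint} and \eqref{rel}, the same bound holds for $\|y(0)\|_{1,\eta}^2$. Adding $K$, we obtain \eqref{goal}.
\end{proof}

\section{The coupling on the elastic wall}\label{sec-wall}

In this section we reduce the wave equation in \eqref{PDE} to the form \eqref{forced}. Throughout, $(u,w)$ is a potential well solution. We extend $w$ evenly in $t$, and by zero outside $\G$.

\subsection{Non-concentration of the plate energy}
The next lemma rests on a Rellich identity. For related small-ball estimates for Laplace eigenfunctions, see Christianson and Toth \cite{CT}. For $x_0\in\overline\G$, write $\G_\rho=\G\cap B_\rho(x_0)$.

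\begin{lem}\label{plate}
For all $x_0\in\overline\G$, $0<\rho\leq1$, and intervals $J$ of length one,
\[
\int_J\int_{\G_\rho}\big(w_t^2+|\nabla^2w|^2\big)\leq C\rho^b.
\]
\end{lem}

\begin{proof}
\emph{Step 1: Localization in time frequency.}
Let $\varsigma(t)$ be a translate of a fixed smooth cutoff, equal to one on $J$. Put $U(t)=\varsigma(t)\operatorname{sgn}(t)(u(|t|)-u_0)$. By \eqref{wk2},
\[
(\partial_t^2+\Delta^2)(\varsigma w)+\partial_t\g U=\mathcal F\qquad\text{on }\G\times\R.
\]
Here $\mathcal F$ is the sum of a function bounded in $L^1(\R;L^{1+1/r}(\G))$ and of $2\varsigma(0)w_1$ times the Dirac mass at $t=0$.

Fix an even $\varphi\in C_c^\infty(\R)$ equal to one on $[-1,1]$. Let $\mathfrak p$ be either $1-\varphi$ or $\varphi(\cdot/4)-\varphi$. Both $\mathfrak p(\omega)$ and $\mathfrak p(\omega)/\omega$ are Fourier transforms of finite measures. For $R,\e\in(0,1]$, apply the multiplier $\mathfrak p(\e R^2\omega)$ in time to $\varsigma w$, $U$ and $\mathcal F$. Call the results $v$, $U_R$ and $\mathcal F_R$. Then
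\begin{align}\label{bounds}
|v_t|_2+\sum_{j=0}^2R^{j-2}|\nabla^jv|_2+\|\partial_tU_R\|_2+\|U_R\|_V
\quad\text{is bounded in }L^2(\R)\cap L^\infty(\R),
\end{align}
uniformly in $R$ and $\e$. We mollify once more in time, which does not affect any bound. We may thus assume that $\mathcal F_R$ is bounded in $L^1(\R;L^{1+1/r}(\G))$ and, by elliptic regularity, that $v$ takes values in $W^{4,1+1/r}(\G)\subset H^3(\G)$.

\smallskip
\emph{Step 2: An estimate at the scale $R$.}
Multiply the equation for $v$ by $Lv=Z\cdot\nabla v+\phi v$, where $Z$ and $\phi$ are smooth, $|Z|\leq C$ and $|\phi|\leq C/R$. With summation over repeated indices, integration by parts gives
\begin{align}\label{rellich}
&\int_\R\int_\G\Big\{\Big(\frac12\operatorname{div}Z-\phi\Big)\big(v_t^2-|\nabla^2v|^2\big)+2\partial_iZ_l\,v_{ij}v_{jl}+v_{ij}\big(\partial_{ij}Z\cdot\nabla v+2\phi_iv_j+\phi_{ij}v\big)\Big\}\notag\\
&\qquad=\frac12\int_\R\int_{\partial\G}(Z\cdot\nu_\G)|\Delta v|^2+\int_\R\int_\G(\mathcal F_R-\partial_t\g U_R)Lv.
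\end{align}
We claim that the last integral is bounded. Since $|v|_\infty\leq C|v|_2^{1/2}|\Delta v|_2^{1/2}\leq CR$, we have $|Lv|_{r+1}\leq C$. This handles $\mathcal F_R$. For the other term, fix $\chi\in C_c^\infty([0,\ell_0))$ equal to one near zero. On $\G\times(0,\ell_0)$, put
\[
\Psi=\chi(x_3)L\big(e^{x_3(\Delta'-R^{-2})}v\big),
\]
where $\Delta'$ is the Laplacian on $\R^2$. Plancherel's theorem in $x'$ gives
\[
\|\Psi_t\|_{L^2}+\|\partial_3\Psi\|_{L^2}\leq C\big(|v_t|_2+|\Delta v|_2+R^{-2}|v|_2\big).
\]
The claim now follows from \eqref{bounds} and the identity
\[
\int_\R\int_\G\partial_t\g U_R\,Lv=\int_\R\int_{\G\times(0,\ell_0)}\big(\partial_3U_R\,\Psi_t-\partial_tU_R\,\partial_3\Psi\big).
\]

First take $\phi=0$, and let $Z$ be a fixed smooth extension of $\nu_\G$. Then \eqref{rellich} shows that $\int_\R\int_{\partial\G}|\Delta v|^2\leq C$. Next take
\[
\varpi=(R^2+|x'-x_0|^2)^{-b/2},\qquad Z=(x'-x_0)\varpi,\qquad\phi=\tfrac12\operatorname{div}Z-(1-b)\varpi.
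\]
The matrix $\nabla Z$ is symmetric, with eigenvalues at least $(1-b)\varpi$. Hence
\[
(1-b)\int_\R\int_\G\varpi\big(v_t^2+|\nabla^2v|^2\big)\leq C+C\int_\R\int_\G\varpi|\nabla^2v|\big(R^{-1}|\nabla v|+R^{-2}|v|\big).
\]
Since $|\nabla\varpi|\leq C\varpi/R$, integration by parts gives, for any $\delta>0$,
\[
R^{-2}\int_\G\varpi|\nabla v|^2\leq\delta\int_\G\varpi|\nabla^2v|^2+C_\delta R^{-4}\int_\G\varpi v^2.
\]
Since $\mathfrak p$ vanishes on $[-1,1]$, we also have $R^{-4}\int_\R v^2\,dt\leq\e^2\int_\R v_t^2\,dt$. We fix $\e$ so small that the lower-order terms are absorbed. Then
\begin{align}\label{scaleR}
\int_\R\int_{\G_{2R}}\Big(v_t^2+\sum_{j=0}^2R^{2j-4}|\nabla^jv|^2\Big)\leq CR^b.
\end{align}

\smallskip
\emph{Step 3: Smaller balls.}
Now let $\mathfrak p=\varphi(\cdot/4)-\varphi$, so that the time frequencies of $v$ and $U_R$ are $O(R^{-2})$. Put
\[
n(t)=R^2\|v_{tt}\|_{L^2(\G_{2R})}+\sum_{j=0}^2R^{j-2}\|\nabla^jv\|_{L^2(\G_{2R})}.
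\]
By Bernstein's inequality in time, \eqref{bounds} and \eqref{scaleR}, we have $n\leq C$ and $\int_\R n^2\leq CR^b$. Similarly, the trace inequality $|\g\psi|_2^2\leq C\|\psi\|_2\|\psi\|_V$ gives $\int_\R|\partial_t\g U_R|_2^2\leq CR^{-2}$. The local elliptic estimate for the clamped bi-Laplacian, rescaled to the radius $R$, yields
\[
\|\nabla^3v\|_{L^2(\G_R)}\leq C\Big(\frac nR+\|\Delta^2v\|_{H^{-1}(\G_{2R})}\Big)\leq C\Big(\frac nR+R|\partial_t\g U_R|_2+|\mathcal F_R|_{1+1/r}\Big).
\]
By Ladyzhenskaya's inequality,
\[
\int_\R\Big(\|\nabla^2v\|_{L^4(\G_{R/2})}^2+R^{-4}\|v\|_{L^4(\G_{R/2})}^2\Big)\leq C\int_\R n\Big(\frac nR+\|\nabla^3v\|_{L^2(\G_R)}\Big)\leq CR^{b-1}.
\]
Using H\"older's inequality in $x'$ and Bernstein's inequality in $t$, we arrive at
\begin{align}\label{band}
\int_\R\int_{\G_\rho}\big(v_t^2+|\nabla^2v|^2\big)\leq C\rho R^{b-1}\qquad(\rho\leq R/2).
\end{align}
This step also applies to the multiplier $\varphi(\e\omega)$ with $R=1$, for which \eqref{bounds} and \eqref{scaleR} follow from the energy bound.

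Finally, it is enough to consider $\rho=2^{-N}$ with $N\geq1$. Write
\[
1=\varphi(\e\omega)+\sum_{j=0}^{N-1}\big(\varphi(\e4^{-j-1}\omega)-\varphi(\e4^{-j}\omega)\big)+\big(1-\varphi(\e\rho^2\omega)\big).
\]
Apply \eqref{scaleR} to the last piece and \eqref{band} to the others. Since $b<1$, the square roots of these bounds sum to at most $C\rho^{b/2}$.
\end{proof}

\subsection{Lifting of the boundary data}
The plane wave $w(x',t-x_3)$ has normal derivative $w_t$ on $\G$, but its velocity need not lie in $L^{m+1}$. We therefore truncate at a height that depends on the distance from the wall.

\begin{lem}\label{lift}
There are functions $z\in C(\R;H_0^1(\O))\cap C^1(\R;L^2(\O))$ and $G_0$ such that
\begin{align}\label{zbound}
\big[z_t(t)^2+|\nabla z(t)|^2\big]+\Big[\int_t^{t+1}\big(|z_t|^{m+1}+|G_0|^\mu\big)ds\Big]\leq C\qquad(t\in\R),
\end{align}
and $y=u-z$ solves \eqref{forced} in $V$, with $\zeta=z_t$ and $G=f(u)-G_0$.
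\end{lem}

\begin{proof}
We construct $z$ with $\partial_\nu z=w_t$ on $\G$, and put $G_0=z_{tt}-\Delta z$. Split $w$ by a partition of unity in time, made of the integer translates of one function. It suffices to lift each piece by a function supported in a fixed neighborhood of its time interval, and to add the results. So assume that $w$ is supported in a time interval of fixed length.

Let $\mathcal L=\partial_t-\Delta'+1$ on $\R^2\times\R$, and put $\phi=\mathcal Lw$. Since $b>a$, Lemma \ref{plate} implies
\begin{align}\label{phiw}
\sup_{x_0\in\R^2}\iint|x'-x_0|^{-a}\phi^2\,dx'dt\leq C.
\end{align}
With $\varphi$ as in the preceding proof, set $\phi_\ell=\phi\,\varphi(\ell|\phi|^{m-1})$ for $\ell>0$. A change of variables gives the pointwise identity
\begin{align}\label{trunc}
\int_0^\infty\big(|\phi_\ell|^{m+1}+|\partial_\ell\phi_\ell|^\mu+|\ell\partial_\ell^2\phi_\ell|^\mu\big)d\ell=C\phi^2.
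\end{align}
Also $|\ell^j\partial_\ell^j\phi_\ell|\leq C|\phi|$ for $j\leq2$. As $\ell\to0$, we have $\phi_\ell\to\phi$ and $\ell\partial_\ell\phi_\ell\to0$ in $L^2$.

We use weighted maximal regularity for the heat equation \cite{DK}: for $1<s<\infty$, the operators $\mathcal L^{-1}$, $\partial_t\mathcal L^{-1}$ and $\nabla^2\mathcal L^{-1}$ are bounded on $L^s(|x'-x_0|^{-a}dx'dt)$, as well as on unweighted $L^s$. The weight is a Muckenhoupt $A_1$ weight.

To restore the support in $\overline\G$, let $(\vartheta,n)$ be normal coordinates near $\partial\G$, with $n>0$ inside. Put $\Pi v=0$ outside $\G$, and
\[
\Pi v=v-\chi_1(n)\big(3v(\vartheta,-n)-2v(\vartheta,-2n)\big)\quad\text{in }\G,
\]
where $\chi_1$ has small support and equals one near zero. Then $\Pi$ maps $H^2(\R^2)$ boundedly into $H_0^2(\G)$, it is bounded on $L^2$, and $\Pi w=w$. Since $\Pi$ involves only bounded multipliers and bi-Lipschitz changes of $x'$, it preserves weighted bounds that are uniform in $x_0$.

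Let $\varsigma(t)$ be a cutoff equal to one on the time support of $w$, and define
\[
W(\ell,\cdot)=\varsigma\,\Pi\mathcal L^{-1}\phi_\ell.
\]
By \eqref{phiw} and \eqref{trunc},
\begin{align}\label{W}
\sup_{x_0}\int_0^\infty\!\!\iint|x'-x_0|^{-a}\big(|W_t|^{m+1}+|W_{\ell t}|^\mu+|\ell W_{\ell\ell t}|^\mu\big)\,dx'dt\,d\ell\leq C.
\end{align}
Write $W^\pm=W(x_3,x',t\pm x_3)$, and likewise for derivatives of $W$. With $\chi$ as in the preceding proof, put
\[
Y=W^+-W^-,\qquad z=-\tfrac12\chi(x_3)Y\quad\text{in }\G\times(0,\ell_0),
\]
and $z=0$ elsewhere in $\O$. Direct differentiation gives
\begin{align*}
\partial_3Y&=W_t^++W_t^-+\int_{t-x_3}^{t+x_3}W_{\ell t}(x_3,x',s)\,ds,\\
(\partial_3^2-\partial_t^2)Y&=2W_{\ell t}^++2W_{\ell t}^-+\int_{t-x_3}^{t+x_3}W_{\ell\ell t}(x_3,x',s)\,ds.
\end{align*}
Thus $Y$, $\Delta'Y$ and $\partial_3Y$ are bounded in $L^2(\G\times\R)$, uniformly in $x_3$. In that space, $Y\to0$ and $\partial_3Y\to2w_t$ as $x_3\to0$. Hence $z\in L^2(\R;H_0^1(\O))$ and $\partial_\nu z=w_t$. Moreover,
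\[
2G_0=\chi(\partial_3^2-\partial_t^2)Y+\big(\chi\Delta'Y+2\chi'\partial_3Y+\chi''Y\big).
\]
The bound in \eqref{zbound} for the time integrals follows from \eqref{W}, for $z_t$ and for the first term of $G_0$. For the remaining terms, the integral of the $\mu$th power over $B_\rho\times(t,t+1)$ is at most $C\rho\leq C\rho^a$.

Since $z$ solves $z_{tt}-\Delta z=G_0$ in $H_0^1(\O)$, it is continuous in the energy space. It vanishes outside a time interval of fixed length. So \eqref{locineq}, with $e=|z_t|^{m+1}+|G_0|^\mu$, gives the first bound in \eqref{zbound}.

Finally, integrate by parts over $\G\times(\ell,\ell_0)$ and let $\ell\to0$. There are no lateral boundary terms, because $W$ takes values in $H_0^2(\G)$. We get
\[
\frac d{dt}(z_t,\psi)_\O+(\nabla z,\nabla\psi)_\O-(w_t,\g\psi)_\G=\int_\O G_0\psi\qquad\big(\psi\in V\cap L^{m+1}(\O)\big).
\]
Summing over the pieces and subtracting from \eqref{wk1} completes the proof.
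\end{proof}

\section{Energy Decay Rates}

We now take the source into account and prove Theorem \ref{thmB}. In this section, constants may depend on the solution if $p=5$.

\subsection{Approximation in the Morrey class}

\begin{prop}\label{approx}
There are constants $C$ and $M_1\geq1$ with the following property. Let $M\geq M_1$, and let $(v_0,v_1)\in V\times L^2(\O)$ satisfy $[|\nabla v_0|^2+v_1^2]\leq M$. Then, with $\tau=\tau(M)$, for all $t\geq0$,
\begin{align}\label{final}
\E(t)\leq C\Big(D(t)^{\frac2{k+1}}+\tau D(t)+e^{Ct/\tau}\big(\|u_0-v_0\|_V^2+\|u_1-v_1\|_2^2\big)\Big).
\end{align}
\end{prop}

\begin{proof}
Let $K=8C_*+1$, and let $\tilde u(t)$ be the projection in $V$ of $u(t)$ onto the closed convex set
\[
\mathcal B=\{v\in V:[|\nabla v|^2]\leq KM\}.
\]
Put $\kappa(t)=\|u(t)-\tilde u(t)\|_V^2$. Since $0\in\mathcal B$, both $\kappa$ and $\|\tilde u\|_V^2$ are at most $C\E$. By Lemma \ref{adams}, $\|\tilde u\|_{m+1}^{m+1}\leq C\tau^m\E$. So \eqref{stab1} with $\psi=\tilde u(t)$ gives
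\[
\E\leq C\big(D^{\frac2{k+1}}+\tau D+\kappa\big),
\]
and it remains to estimate $\kappa$.

\smallskip
\emph{Step 1: Splitting the source.}
Let $L=M^{1/(2a)}$, so that $L^{6-5\mu}=\tau$ and $L^{a\mu}=M^{\mu/2}$. Write $f(u)=f_1+f_2$, where
\[
f_2=f(u)\one_{\{|u|>\max\{L,2|\tilde u|\}\}}.
\]
On the indicated set we have $L<|u|\leq2|u-\tilde u|$. Hence
\begin{align}\label{f2}
\int_\O\big(|f_2|+|f_2|^\mu\big)\leq CL^{5\mu-6}\|u-\tilde u\|_6^6\leq C\kappa^3/\tau.
\end{align}

Given $\e\in(0,1)$, there is $L_0\geq1$ such that $U=|f(u)|^{1/5}\one_{\{|u|>L_0\}}$ satisfies $\|U(t)\|_6\leq\e$ for all $t$. For $p<5$, this follows from the energy bound. For $p=5$, it follows from Theorem \ref{thmA}, which shows that $\{u(t):t\geq0\}$ is relatively compact in $L^6(\O)$. Since $U\leq C|u|$ and $5\mu-a\mu=12/\sigma_*$,
\[
|f_1|^\mu\leq CL_0^{5\mu}+CM^{\mu/2}U^{12/\sigma_*}+CU^{4\mu}|\tilde u|^\mu.
\]
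By \eqref{Lmorrey}, $[U^{12/\sigma_*}]\leq C\e$. By H\"older's inequality and Lemma \ref{adams},
\[
\int_{\O\cap B_\rho}U^{4\mu}|\tilde u|^\mu\leq C\e^{4\mu}\big((KM)^{\frac{m+1}2}\rho^a\big)^{\frac1m}\rho^{\frac{m-5}m}=C\e^{4\mu}(KM)^{\frac\mu2}\rho^a.
\]
We choose first $\e$ small and then $M_1$ large. In view of \eqref{zbound}, we obtain
\begin{align}\label{f1}
\Big[\int_t^{t+1}\big(|z_t|^{m+1}+|f_1-G_0|^\mu\big)ds\Big]\leq M^{\mu/2}\qquad(t\geq0).
\end{align}

\smallskip
\emph{Step 2: Comparison.}
Let $\tilde y$ solve \eqref{forced} in $V$, with $\zeta=z_t$, $G=f_1-G_0$, and initial data $(v_0-z(0),v_1-z_t(0))$. If $M_1$ is large, \eqref{zbound} and \eqref{f1} show that Proposition \ref{morrey} applies with $M_0=4M$, and that $\tilde y(t)+z(t)\in\mathcal B$ for all $t$. Therefore $\psi=u-z-\tilde y$ satisfies
\[
\kappa\leq N:=\|\psi_t\|_2^2+\|\psi\|_V^2.
\]
By Lemma \ref{lift}, $\psi$ solves in $V$ the equation
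\[
\psi_{tt}-\Delta\psi+g_1(u_t)-g_1(u_t-\psi_t)=f_2,
\]
with initial data $(u_0-v_0,u_1-v_1)$.

The product $(g_1(u_t)-g_1(u_t-\psi_t))\psi_t$ is nonnegative. By the growth conditions, it is at least $c|\psi_t|^{m+1}$ where $|\psi_t|\geq C(1+|u_t|)$. So \eqref{locid} with $\eta=1$, followed by \eqref{f2}, gives
\[
N'\leq C\int_\O\big(|f_2|^\mu+|f_2|(1+|u_t|)\big)
\leq C\frac{\kappa^3}\tau+C\Big(\frac{\kappa^3}\tau\Big)^{\frac1\mu}\D^{\frac1{m+1}}
\leq C\Big(\frac1\tau+\D\Big)N.
\]
In the last step we used that $\kappa$ is bounded and $3/\mu\geq1$. Since $\int_0^\infty\D\leq d_0$, Gronwall's inequality yields $\kappa(t)\leq Ce^{Ct/\tau}N(0)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thmB}}
(i) By \eqref{Lmorrey}, we may take $(v_0,v_1)=(u_0,u_1)$ and a fixed $M$ in \eqref{final}. Then $\E\leq CD^{2/(k+1)}$, and Lemma \ref{iterate}(ii) applies.

\smallskip
(ii) We approximate the data by Lipschitz truncation \cite{AF}. Extend $u_0$ to a function in $W^{1,\sigma}(\R^3)$, and let $\Theta=\mathcal M|\nabla u_0|+|u_1|\in L^\sigma(\O)$. Outside a null set, we have the standard pointwise inequalities
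\[
|u_0(x)-u_0(y)|\leq C|x-y|\big(\Theta(x)+\Theta(y)\big),\qquad|u_0(x)|\leq C\operatorname{dist}(x,\G_0)\Theta(x).
\]
Both follow from Poincar\'e's inequality on balls. For the second, note that a ball of radius $s\leq\operatorname{diam}\O$ centered on $\overline{\G_0}$ meets $\G_0$ in a set of area at least $cs^2$.

Hence, for $\Lambda\geq1$, there is a $C\Lambda$-Lipschitz function $v_0$ that vanishes on $\G_0$ and equals $u_0$ almost everywhere on $\{\Theta\leq\Lambda\}$. Put $v_1=u_1\one_{\{\Theta\leq\Lambda\}}$. Then $|\nabla v_0|+|v_1|\leq C\min\{\Theta,\Lambda\}$. Using \eqref{Lmorrey}, we obtain
\[
\big[|\nabla v_0|^2+v_1^2\big]\leq C\Lambda^{2-2\sigma/\sigma_*}=:M
\]
and
\[
\|u_0-v_0\|_V^2+\|u_1-v_1\|_2^2\leq C\int_{\Theta>\Lambda}\Theta^2\leq C\Lambda^{2-\sigma}\leq C\tau(M)^{-\theta(\sigma)}.
\]
Given $\delta>0$ and a large $t$, choose $\Lambda$ so that $\tau(M)=\delta t$. Then \eqref{final} gives
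\[
\E(s)\leq CD(s)^{\frac2{k+1}}+C\delta tD(s)+C_\delta t^{-\theta(\sigma)}\qquad(t\leq s\leq2t),
\]
with $C$ independent of $\delta$. If $k=1$, the first term is at most $\delta tD(s)$ for large $t$. If $k>1$, we estimate it by \eqref{young}. In both cases Lemma \ref{iterate}(i) gives the asserted rate.\qed

\section{Optimality of the decay rates}

In this section we prove Theorem \ref{thmC}. The following lemma confirms the survival time of a bump that was predicted in the Introduction.

\begin{lem}\label{bump}
Let $A\geq1$ and $A^2\rho\leq1$. Suppose that a potential well solution has $u_0=A$ and $u_1=0$ on a ball $B_\rho(x_0)\subset\O$. Then, with $\tau=(A^{m-1}\rho^2)^{1/m}$,
\[
\E(t)\geq cA^2\rho\qquad\text{for }0\leq t\leq c\tau.
\]
\end{lem}

\begin{proof}
Let $\eta(x)=\varphi((x-x_0)/\rho)^4$, where $\varphi\in C_c^\infty(B_1)$ is a fixed nonnegative, nonzero function. Since $\eta$ has compact support in $\O$, the identity \eqref{locid} holds for $u$ itself, with $\xi=g_1(u_t)-f(u)$ and $E_\eta=\frac12\int_\O\eta(u_t^2+|\nabla u|^2)$. Note that $E_\eta(0)=0$.

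Put $s=A/\tau$. Then $s^{m-1}=\tau/\rho^2$ and $s^m=A/\rho^2\geq A^5\geq1$. Since $3-a<4$, Young's inequality gives
\[
|u_t||\nabla u||\nabla\eta|\leq\frac\alpha4\eta|u_t|^{m+1}+\frac1{2\tau}\eta|\nabla u|^2+Cs^{m+1}\one_{B_\rho(x_0)}.
\]
Since $5\mu\leq m+1$, we also have $1+|f(u)|^\mu\leq Cs^{m+1}(1+|u/A|^{m+1})$.

The function $Y(t)=\int_\O\eta|u(t)-A|^{m+1}$ is continuous, and $Y(0)=0$. As long as
\begin{align}\label{boot}
Y(t)\leq(A/2)^{m+1}\int_\O\eta,
\end{align}
the preceding estimates give
\[
E_\eta'+\frac\alpha2\int_\O\eta|u_t|^{m+1}\leq\frac{E_\eta}\tau+Cs^{m+1}\rho^3.
\]
If in addition $t\leq\tau$, Gronwall's inequality yields
\[
Y(t)\leq t^m\int_0^t\int_\O\eta|u_t|^{m+1}\leq C(t/\tau)^{m+1}A^{m+1}\rho^3.
\]
By continuity, \eqref{boot} therefore holds on $[0,c\tau]$. On that interval, $\int_\O\eta u\geq\frac A2\int_\O\eta$, and so $\E(t)\geq c\|u(t)\|_6^2\geq cA^2\rho$.
\end{proof}

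\begin{proof}[Proof of Theorem \ref{thmC}]
Fix disjoint balls in $\O$ with centers $x_j$, $j\geq1$, and a function $\phi\in C_c^\infty(B_2)$ equal to one on $B_1$. Let $\e_j=2^{-j}\e$, and put
\[
u_0(x)=\sum_jA_j\,\phi\Big(\frac{x-x_j}{\rho_j}\Big),\qquad A_j=\e_j\rho_j^{1-3/\sigma},
\]
where the $j$th term is supported in the $j$th ball. Then $\|\nabla u_0\|_\sigma\leq C\e$. For small $\e$, the data $(u_0,0,0,0)$ satisfy the hypotheses of Theorem \ref{global}, with $d_0$ independent of the radii $\rho_j$.

For small $\rho_j$ we have $A_j\geq1$ and $A_j^2\rho_j=\e_j^2\rho_j^{3-6/\sigma}\leq1$. The corresponding times $\tau_j$ satisfy
\[
\tau_j^m=\e_j^{m-1}\rho_j^{-(m+1)(\sigma_*-\sigma)/\sigma},\qquad
\tau_j^{\theta(\sigma)}A_j^2\rho_j=\e_j^{2+\theta(\sigma)(m-1)/m}=:\delta_j.
\]
Thus $\delta_j$ does not depend on $\rho_j$, while $\tau_j\to\infty$ as $\rho_j\to0$. Put $t_j=c\tau_j$, with $c$ from Lemma \ref{bump}. Choose $\rho_j$ so small that $t_j\geq j$ and $\omega(t_j)\leq\delta_j/j$. Lemma \ref{bump} then gives
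\[
\frac{t_j^{\theta(\sigma)}\E(t_j)}{\omega(t_j)}\geq c^{1+\theta(\sigma)}j,
\]
which tends to infinity.
\end{proof}

\end{document}
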